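\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\lF}{\mathsf F}
\newcommand{\lQ}{\mathsf Q}
\newcommand{\lO}{\mathsf O}
\newcommand{\lP}{\mathsf P}
\newcommand{\Db}{\mathrm D^b}
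\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\IT}{\operatorname{IT}}

\title[The Koszul property for abelian varieties]{The Koszul Property for Abelian Varieties: Third Powers and a Reider-Type Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an ample line bundle on a complex abelian variety. Kempf proved that the section ring of $M^{\otimes k}$ is Koszul for $k\geq4$. We settle the case $k=3$ in every dimension: the section ring of $M^{\otimes3}$ is Koszul if and only if $|M|$ has no base divisor. We also treat arbitrary polarized abelian surfaces $(X,L)$ with $L^2=2d$ and $d\neq11,13$. The section ring of $L$ is then Koszul if and only if $d\geq12$ and every elliptic curve on $X$ has degree at least four.
\end{abstract}

\maketitle

\section{Introduction}

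\subsection{Main results}
A theorem of Kempf \cite{Kem89} states that, for an ample line bundle $M$ on an abelian variety $X$, the section ring
\[
R(X,L)=\bigoplus_{h\geq0}H^0(X,L^{\otimes h})
\]
of $L=M^{\otimes k}$ is Koszul whenever $k\geq4$. This means that the residue field has a linear free resolution over $R(X,L)$. The first two steps of this infinite condition amount to Property $N_1$: the ring is generated in degree one, with quadratic relations.

Plane cubics show that Kempf's bound cannot be lowered for all $M$. For Property $N_1$, however, the only obstruction at $k=3$ is a base divisor, by \cite[Theorem~6.1]{PP04}.

\begin{theorem}[Pareschi--Popa]\label{thm:PP}
If $|M|$ has no base divisor, then $M^{\otimes3}$ satisfies Property $N_1$.
\end{theorem}

These two results leave open the Koszul property of third powers. We determine exactly when it holds.

\begin{theorem}\label{thm:cube}
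Let $M$ be an ample line bundle on a complex abelian variety $X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $R(X,M^{\otimes3})$ is Koszul;
\item[(ii)] $M^{\otimes3}$ satisfies Property $N_1$;
\item[(iii)] $|M|$ has no base divisor.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is formal. The implication (ii)$\Rightarrow$(iii) is classical in dimensions one and two, and we give a short proof in general. The substance of the theorem is (iii)$\Rightarrow$(i), which is a special case of the following statement.

\begin{theorem}\label{thm:nef}
Let $L$ and $M$ be ample line bundles on a complex abelian variety $X$. Suppose that $|M|$ has no base divisor and that the real class $L-(1+\sqrt2)M$ is nef. Then $R(X,L)$ is Koszul.
\end{theorem}

In dimension two we can dispense with the auxiliary bundle $M$. We obtain a criterion of Reider type that covers all degrees but two.

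\begin{theorem}\label{thm:surface}
Let $L$ be an ample line bundle on a complex abelian surface $X$, with $L^2=2d$.
\begin{enumerate}
\item[(1)] If $d\leq10$, then $R(X,L)$ is not Koszul.
\item[(2)] If $d=12$ or $d\geq14$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $R(X,L)$ is Koszul;
\item[(ii)] $L$ satisfies Property $N_1$;
\item[(iii)] $L\cdot E\geq4$ for every elliptic curve $E\subseteq X$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is due to K\"uronya--Lozovanu \cite[Theorem~4.1]{KL19}, and Li--Song--Wang \cite[Theorem~1.2]{LSW26} proved that (ii) and (iii) are equivalent for $d\geq10$. The new assertion in (2) is (iii)$\Rightarrow$(i). We do not know whether it holds for $d=11$ and $d=13$; see Remark~\ref{rem:open}.

Gallego--Purnaprajna \cite[Theorem~4.7]{GP97} proved the Koszul property on an abelian surface for products of two numerically equivalent, ample and basepoint-free line bundles. For arbitrary polarizations, Lazarsfeld--Pareschi--Popa \cite[Proposition~3.1]{LPP11} gave a criterion based on multiplier ideals, which was applied to surfaces by K\"uronya--Lozovanu \cite{KL19} and Shin \cite{Shin16}. Combined with the divisors constructed by Ito \cite{Ito18}, that method would give (iii)$\Rightarrow$(i) for $d\geq19$. However, the positivity statement behind it requires the constant $4$ in place of $3$; see Remark~\ref{rem:LPP}. Our proofs do not use it.

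\subsection{Outline of the proofs}
Let $\sI$ be the ideal sheaf of the origin, and let $\delta_i\colon X^n\to X$ send $x$ to $x_i-x_{i+1}$. The Koszul property is equivalent to the vanishing, for all $n$, of the higher cohomology of
\begin{equation}\label{eq:intro}
L^{\boxtimes n}\otimes\delta_1^*\sI\otimes\cdots\otimes\delta_{n-1}^*\sI .
\end{equation}
Criteria of this kind are due to Inamdar--Mehta \cite{IM94}, and the difference maps were brought into the problem in \cite{LPP11}. The vanishing is easy when the basepoint-freeness threshold $\beta(L)$ of Jiang--Pareschi \cite{JP20} is at most $1/4$; see Proposition~\ref{prop:quarter}. This recovers Kempf's theorem. It does not reach third powers, since $\beta(M^{\otimes3})=1/3$ whenever $|M|$ has a base point.

To go further, we take each factor $\sI$ apart in one of two ways. The first is the triangle
\begin{equation}\label{eq:trivial}
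\OO_0[-1]\longrightarrow\sI\longrightarrow\OO_X .
\end{equation}
It uses none of the positivity of $L$, but each factor $\OO_0[-1]$ raises the cohomological degree by one. The second builds $\sI$ from $\OO_X$, a negative semihomogeneous bundle $\sF$, and a complex $\sQ$. A factor $\sQ$ uses more positivity than $\sF$, but it lowers the cohomological degree by one.

We work through \eqref{eq:intro} from left to right, applying \eqref{eq:trivial} exactly when the previous factor has become $\sQ$. Two copies of $\sQ$ are then never adjacent, and each $\OO_0[-1]$ is offset by the $\sQ$ before it. What remains is to count the nonpositive eigenvalues of some tridiagonal Hermitian forms.

On a surface, the second decomposition is the sequence $0\to\sG\to\sF\to\sI\to0$ of Li--Song--Wang \cite{LSW26}, with $\sQ=\sG[1]$. They used it, together with the index theorem, to prove Property $N_p$ in cases where the threshold is too large. When $\sF$ has rank two we apply this sequence to every factor, and a separate eigenvalue count is needed. In arbitrary dimension, we construct $\sF$ and $\sQ$ as Fourier--Mukai transforms from a pencil in $|M|$. The gain of one degree then comes from the fact that the base locus of the pencil has codimension two.

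\vspace{5pt}
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the cohomological criterion and the background that we need. The eigenvalue estimates are proved in Section~\ref{sec:patterns}. Section~\ref{sec:pencil} constructs $\sF$ and $\sQ$ from a pencil, and Section~\ref{sec:cube} proves Theorems~\ref{thm:cube} and~\ref{thm:nef}. Surfaces are treated in Section~\ref{sec:surfaces}. Section~\ref{sec:examples} discusses the limits of the results.

\vspace{5pt}
\noindent\textbf{Conventions.} The ground field is $\C$, and $X$ is an abelian variety of dimension $g\geq1$. Pullbacks and tensor products of complexes are derived, and $H^j$ of a complex is hypercohomology. We denote multiplication by $b$ on any abelian variety by $\mu_b$. The addition map and the projections of $X\times X$ are $m,p_1,p_2$. Numerical classes are written additively.

\section{Preliminaries}\label{sec:prelim}

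\subsection{The Koszul property}
Fix an ample line bundle $L$ on $X$ and put $R=R(X,L)$. By definition, $R$ is Koszul if $\Tor^R_i(\C,\C)_n=0$ for $i\neq n$. The same vanishing for $i=1,2$ is equivalent to Property $N_1$. We refer to \cite[Chapters~1 and~2]{PoP05} for these facts.

Let $n\geq2$. By a \emph{word} we mean a sequence $w=(\sE_1,\dots,\sE_{n-1})$ of objects of $\Db(X)$. We set
\[
K(w)=L^{\boxtimes n}\otimes\delta_1^*\sE_1\otimes\cdots\otimes\delta_{n-1}^*\sE_{n-1},
\qquad H^j(w)=H^j(X^n,K(w)),
\]
and call $w$ \emph{acyclic} if $H^j(w)=0$ for all $j>0$. Since $K$ is exact in each entry, we have the following principle.

\begin{lemma}\label{lem:substitution}
Fix all entries of a word but one. The objects that make the word acyclic when put in the remaining place form a class closed under extensions and direct summands.\qed
\end{lemma}

For $S\subseteq\{1,\dots,n-1\}$, let $\Delta_S\subseteq X^n$ be the abelian subvariety defined by $x_i=x_{i+1}$ for $i\in S$. The map $\delta=(\delta_1,\dots,\delta_{n-1})\colon X^n\to X^{n-1}$ is smooth, so
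\begin{equation}\label{eq:diagonal}
\bigotimes_{i\in S}\delta_i^*\OO_0\simeq\OO_{\Delta_S}.
\end{equation}
The following is the form of the criterion of \cite{IM94} that we use.

\begin{proposition}\label{prop:criterion}
For the word with $n-1$ entries equal to $\sI$, one has
\[
H^j(\sI,\dots,\sI)\simeq\Tor^R_{n-j}(\C,\C)_n .
\]
Hence $R$ is Koszul if and only if all these words are acyclic, and Property $N_1$ implies $H^1(\sI,\sI)=0$.
\end{proposition}

\begin{proof}
Replace each $\sI$ by the complex $\OO_X\to\OO_0$. By \eqref{eq:diagonal}, the object $K(\sI,\dots,\sI)$ is represented by a complex whose $j$-th term is $\bigoplus_{|S|=j}L^{\boxtimes n}|_{\Delta_S}$. Subsets $S$ of size $j$ correspond to decompositions $n=e_1+\dots+e_{n-j}$ into positive integers. Under $\Delta_S\simeq X^{n-j}$, the summand indexed by $S$ is $L^{\otimes e_1}\boxtimes\cdots\boxtimes L^{\otimes e_{n-j}}$. It has no higher cohomology, and its space of sections is $R_{e_1}\otimes\cdots\otimes R_{e_{n-j}}$. The restriction maps multiply adjacent factors. After adjusting the signs of the summands, the complex of global sections is therefore the degree $n$ part of the reduced bar complex of $R$.
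\end{proof}

\subsection{Semihomogeneous bundles}
A class in $\NS(X)_{\mathbb R}$ corresponds to a Hermitian form on the tangent space $T_0X$. Ample classes correspond to positive definite forms, and nef classes to positive semidefinite ones.

We say that a vector bundle $\sV$ has \emph{pure slope} $\xi\in\NS(X)_{\mathbb Q}$ if, for some $b\geq1$, the bundle $\mu_b^*\sV$ is a direct sum of line bundles of class $b^2\xi$. The same then holds for every multiple of $b$. Bundles of pure slope are closed under tensor products, translations, and pullback by homomorphisms, with the evident effect on $\xi$. A simple semihomogeneous bundle has pure slope $c_1/\operatorname{rk}$, because its pullback by a suitable isogeny is a sum of copies of one line bundle \cite[Proposition~7.3]{Muk78}.

\begin{lemma}\label{lem:index}
Let $\sV$ have pure slope $\xi$. Suppose that the Hermitian form of $\xi$ has $s$ negative eigenvalues and $\nu$ nonpositive eigenvalues. Then $H^j(X,\sV)=0$ unless $s\leq j\leq\nu$.
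\end{lemma}

\begin{proof}
For line bundles this is the vanishing theorem of Mumford and Kempf \cite[\S3.4]{BL04}. In general, $H^j(X,\sV)$ is a direct summand of $H^j(X,\mu_b^*\sV)$.
\end{proof}

\subsection{The basepoint-freeness threshold}\label{subsec:threshold}
A sheaf is $\IT(0)$ if none of its twists by $\Pic^0(X)$ has higher cohomology. For a positive rational number $x=a/b$, put
\[
h^i(x)=b^{-2g}\,h^i(X,\mu_b^*\sI\otimes L^{\otimes ab}\otimes\alpha),
\]
where $\alpha\in\Pic^0(X)$ is general. This does not depend on the representation of $x$ as a fraction. The threshold of \cite[Section~8]{JP20} is $\beta(L)=\inf\{x>0:h^1(x)=0\}$. We use two known facts; see \cite[Lemma~3.3 and Proposition~3.4]{Cau20}.
\begin{itemize}
\item If $a/b>\beta(L)$, then $\mu_b^*\sI\otimes L^{\otimes ab}$ is $\IT(0)$.
\item The tensor product of an $\IT(0)$ sheaf and an $\IT(0)$ vector bundle is $\IT(0)$.
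\end{itemize}

\section{Patterns and Hermitian forms}\label{sec:patterns}

\subsection{Admissible patterns}

\begin{definition}
A \emph{pattern} is a finite string $\pi=\pi_1\pi_2\cdots$ in the letters $\lF,\lQ,\lO,\lP$. It is \emph{admissible} if every $\lP$ is immediately preceded by $\lQ$, and no $\lQ$ is immediately followed by $\lF$ or $\lQ$.
\end{definition}

We write $\#\lQ$ and $\#\lP$ for the numbers of occurrences of these letters. An admissible pattern has $\#\lP\leq\#\lQ$.

Given $\sF,\sQ\in\Db(X)$, let $w(\pi)$ be the word obtained by the substitution
\[
\lF\mapsto\sF,\qquad\lQ\mapsto\sQ,\qquad\lO\mapsto\OO_X,\qquad\lP\mapsto\OO_0[-1].
\]
Suppose that $\pi$ has length $n-1$, and put $\Delta_\pi=\Delta_S$ with $S=\{i:\pi_i=\lP\}$. By \eqref{eq:diagonal} and the projection formula,
\begin{equation}\label{eq:pattern}
H^j(w(\pi))\simeq H^{j-\#\lP}\Big(\Delta_\pi,\;L^{\boxtimes n}\otimes\bigotimes_{\pi_i=\lF}\delta_i^*\sF\otimes\bigotimes_{\pi_i=\lQ}\delta_i^*\sQ\Big),
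\end{equation}
where $L^{\boxtimes n}$ and the maps $\delta_i$ are restricted to $\Delta_\pi$.

\begin{lemma}\label{lem:reduction}
Suppose that $\sI$ can be obtained from $\sF$, $\sQ$ and $\OO_X$ by taking extensions and direct summands. If $w(\pi)$ is acyclic for every nonempty admissible pattern $\pi$, then $R(X,L)$ is Koszul.
\end{lemma}

\begin{proof}
Fix $n\geq2$. For an admissible pattern $\pi$ of length $k\leq n-1$, complete $w(\pi)$ to a word of length $n-1$ by appending copies of $\sI$. We show by descending induction on $k$ that the completed word is acyclic. For $k=n-1$ this is the hypothesis.

Let $k<n-1$. If $\pi$ ends in $\lQ$, then $\pi\lP$ and $\pi\lO$ are admissible, and we apply Lemma~\ref{lem:substitution} to \eqref{eq:trivial} in place $k+1$. Otherwise $\pi\lF$, $\pi\lQ$ and $\pi\lO$ are admissible, and we apply the same lemma using the assumption on $\sI$. This completes the induction. The case $k=0$ and Proposition~\ref{prop:criterion} give the result.
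\end{proof}

\subsection{The numerical estimates}
For a pattern $\pi$ of length $n-1$ and real numbers $u,v$, consider the Hermitian form
\[
q_\pi^{u,v}(z)=\sum_{i=1}^n|z_i|^2-u\sum_{\pi_i=\lF}|z_i-z_{i+1}|^2-v\sum_{\pi_i=\lQ}|z_i-z_{i+1}|^2
\]
on the space
\[
V_\pi=\{z\in\C^n:z_i=z_{i+1}\text{ whenever }\pi_i=\lP\}.
\]
Let $\nu_\pi(u,v)$ be its number of nonpositive eigenvalues. Equivalently, $\nu_\pi(u,v)$ is the least codimension in $V_\pi$ of a subspace on which the form is positive definite. It is nondecreasing in $u$ and in $v$. Note that a basis of $T_0X$ identifies $T_0\Delta_\pi$ with $V_\pi^{\oplus g}$.

For $b\geq0$ and $a>0$, write $b\star a=ab/(a+b)$.

\begin{lemma}\label{lem:chain}
Let $0<a_i\leq\omega_i$ for $1\leq i\leq n$, and suppose that
\[
c_i\leq(\omega_i-a_i)\star a_{i+1}\qquad\text{for }1\leq i<n.
\]
Then the form $\sum\omega_i|z_i|^2-\sum c_i|z_i-z_{i+1}|^2$ is positive definite on $\C^n$.
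\end{lemma}

\begin{proof}
Put $b_i=\omega_i-a_i$. By the identity
\[
b|x|^2+a|y|^2-(b\star a)|x-y|^2=\frac{|bx+ay|^2}{a+b},
\]
the form is at least
\[
a_1|z_1|^2+\sum_{i<n}\frac{|b_iz_i+a_{i+1}z_{i+1}|^2}{b_i+a_{i+1}} .
\]
If this sum is zero, then $z_1,z_2,\dots,z_n$ vanish in turn.
\end{proof}

We refer to the $\omega_i$ as weights. They equal $1$ unless we say otherwise.

\begin{proposition}\label{prop:numerical}
The following estimates hold.
\begin{enumerate}
\item[(i)] If $\pi$ is admissible and $0<\sigma<1$, then $\nu_\pi\big(\sigma(1-\sigma),\frac{\sigma}{1+\sigma}\big)=0$.
\item[(ii)] If $\pi$ is admissible, then $\nu_\pi\big(\frac14,\frac38\big)\leq\#\lQ-\#\lP$.
\item[(iii)] If $\pi$ is any pattern in the letters $\lF$ and $\lQ$, then
$\nu_\pi\big(\frac14,\frac12\big)+\nu_\pi\big(\frac16,\frac13\big)\leq\#\lQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $a_i=1$ if $i>1$ and $\pi_{i-1}=\lQ$, and put $a_i=1-\sigma$ otherwise. If $\pi_i$ is $\lF$ or $\lQ$, then $1-a_i=\sigma$ by admissibility. Since
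\[
\sigma\star(1-\sigma)=\sigma(1-\sigma),\qquad\sigma\star1=\frac\sigma{1+\sigma},
\]
Lemma~\ref{lem:chain} shows that the form is positive definite, even on all of $\C^n$.

(ii) There are $\#\lQ-\#\lP$ letters $\lQ$ that are not followed by $\lP$. Let $q'$ be the form obtained by deleting their terms $\frac38|z_i-z_{i+1}|^2$. It agrees with the original form on a subspace of codimension at most $\#\lQ-\#\lP$. So it suffices to show that $q'$ is positive definite on $V_\pi$.

Identify $z_i$ with $z_{i+1}$ whenever $\pi_i=\lP$. No two letters $\lP$ are adjacent. Thus $q'$ becomes a form as in Lemma~\ref{lem:chain}, in which the variable to the right of each remaining $\lQ$ has weight $2$ and all other variables have weight $1$. Take $a_i=\omega_i-\frac12$. The lemma applies because $\frac12\star\frac12=\frac14$ and $\frac12\star\frac32=\frac38$.

(iii) Reading from the left, cut $\pi$ into blocks $\lF$, $\lQ\lF$ and $\lQ\lQ$, with possibly a last block $\lQ$. Let $k_1$ and $k_2$ be the numbers of blocks containing exactly one and exactly two letters $\lQ$. Then $\#\lQ=k_1+2k_2$.

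First take $(u,v)=(\frac16,\frac13)$. Delete the term of the second letter of each block $\lQ\lQ$. This leaves the form unchanged on a subspace of codimension at most $k_2$. Put $a_{i+1}=\frac23$ if $\pi_i$ is a $\lQ$ that begins a block, and set all other $a_i$ equal to $\frac13$. The bounds in Lemma~\ref{lem:chain} for a block $\lF$, for a $\lQ$ that begins a block, and for the second letter of $\lQ\lF$ are, respectively,
\[
\tfrac23\star\tfrac13=\tfrac29\geq\tfrac16,\qquad
\tfrac23\star\tfrac23=\tfrac13,\qquad
\tfrac13\star\tfrac13=\tfrac16 .
\]
The modified form is therefore positive definite, and $\nu_\pi(\frac16,\frac13)\leq k_2$.

Now take $(u,v)=(\frac14,\frac12)$. For each block $\lQ\lF$ or $\lQ$ beginning at place $i$, impose $z_i=z_{i+1}$. For each block $\lQ\lQ$ beginning at place $i$, impose $z_{i+1}=\frac12(z_i+z_{i+2})$. In the latter case,
\[
|z_{i+1}|^2-\tfrac12|z_i-z_{i+1}|^2-\tfrac12|z_{i+1}-z_{i+2}|^2\geq-\tfrac14|z_i-z_{i+2}|^2 .
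\]
Discard the middle variable of each block $\lQ\lQ$; it is determined by the others. On our subspace, the form is then bounded below by a form in the remaining variables as in Lemma~\ref{lem:chain}, with all $c_i\leq\frac14$. Taking all $a_i=\frac12$ shows that this is positive definite. Hence $\nu_\pi(\frac14,\frac12)\leq k_1+k_2$, and (iii) follows.
\end{proof}

\subsection{Small thresholds}
The next statement is the analogue for $\beta(L)$ of the criteria in \cite{Kem89} and \cite{LPP11}.

\begin{proposition}\label{prop:quarter}
If $\beta(L)\leq\frac14$, then $R(X,L)$ is Koszul.
\end{proposition}

\begin{proof}
Fix $n\geq2$. By Lemma~\ref{lem:chain} with $a_i=\frac12$, the class $L^{\boxtimes n}-c\sum_i\delta_i^*L$ is ample for $c=\frac14$. It is then ample for some rational $c=a/b>\frac14$. The sheaf $\sE=\mu_b^*\sI\otimes L^{\otimes ab}$ is $\IT(0)$, and
\[
\mu_b^*K(\sI,\dots,\sI)\simeq A\otimes\delta^*\big(\sE^{\boxtimes(n-1)}\big)
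\]
with $A$ an ample line bundle on $X^n$. The fibers of $\delta$ are translates of an abelian subvariety, so $R\delta_*A$ is a vector bundle in degree zero. It is $\IT(0)$ because $A$ is. Therefore $\delta_*A\otimes\sE^{\boxtimes(n-1)}$ has no higher cohomology. The same follows for $\mu_b^*K(\sI,\dots,\sI)$, and hence for $K(\sI,\dots,\sI)$. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{A Fourier--Mukai presentation of \texorpdfstring{$\sI$}{I}}\label{sec:pencil}

In this section, $M$ is a symmetric ample line bundle such that $|M|$ has no base divisor. Choose a nonzero section of $M$, and a second section that does not vanish identically on any component of the divisor of the first. They span a two-dimensional space $U\subseteq H^0(X,M)$. Its base scheme $B$ is empty or has dimension $g-2$.

Let $K(M)$ be the kernel of the isogeny $\varphi_M\colon X\to\widehat X$, and put
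\[
\Lambda=m^*M\otimes p_1^*M^{-1}\otimes p_2^*M^{-1}.
\]
We define
\begin{equation}\label{eq:Q}
\sQ=M^{-1}\otimes Rp_{1*}\big(\Lambda^{-1}|_{X\times B}\big)[g-1].
\end{equation}

\subsection{The presentation}
The Fourier--Mukai transform relates $\sI\otimes M$ to the evaluation map of $M$; see \cite{Par00} and \cite[proof of Proposition~8.1]{JP20}. We use this relation in the inverse direction and apply it to the pencil $U$.

\begin{proposition}\label{prop:presentation}
There are a vector bundle $\sF$ of pure slope $-\frac12M$, an object $\sN\in\Db(X)$, an integer $e\geq0$, and exact triangles
\[
\sF\longrightarrow\sN\longrightarrow\sQ,\qquad\qquad
\sN\longrightarrow\bigoplus_{x\in K(M)}\sI_x\longrightarrow\OO_X^{\oplus e}.
\]
Here $\sI_x$ is the ideal sheaf of $x$. In particular, $\sI$ is obtained from $\sF$, $\sQ$ and $\OO_X$ by taking extensions and direct summands.
\end{proposition}

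\begin{proof}
Consider the exact functor
\[
\Psi(\sE)=Rp_{1*}\big(m^*M^{-1}\otimes p_2^*\sE\big)[g].
\]
Both $(p_1,m)$ and $(m,p_2)$ are automorphisms of $X\times X$. Hence
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(\OO_X)&\simeq H^g(X,M^{-1})\otimes\OO_X,\\
R\Gamma(X,\Psi(\sE))&\simeq H^g(X,M^{-1})\otimes R\Gamma(X,\sE),
\end{aligned}
\end{equation}
and the second isomorphism is natural in $\sE$.

We have $m^*M^{-1}\otimes p_2^*M=p_1^*M^{-1}\otimes\Lambda^{-1}$, so $\Psi(M|_B)[-1]=\sQ$. The bundle $\Lambda^{-1}$ is the pullback of the Poincar\'e bundle by $(-\varphi_M)\times\mathrm{id}$. The direct image of the Poincar\'e bundle on $\widehat X$ is $\OO_0[-g]$ by \cite[\S13]{Mum74}. Flat base change therefore gives
\[
\Psi(M)\simeq\OO_{K(M)}=\bigoplus_{x\in K(M)}\OO_x .
\]

Let $\sC$ be the evaluation complex $\mathrm{ev}\colon H^0(X,M)\otimes\OO_X\to M$, in degrees $0$ and $1$. By \eqref{eq:Psi}, the map $\Psi(\mathrm{ev})$ goes from a trivial bundle to $\bigoplus_x\OO_x$ and is bijective on global sections. In a suitable basis it is the direct sum of the maps $\OO_X\to\OO_x$. Thus $\Psi(\sC)\simeq\bigoplus_x\sI_x$.

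Let $\sC_U\subseteq\sC$ be the subcomplex $U\otimes\OO_X\to M$. The quotient $\sC/\sC_U$ is a trivial bundle in degree zero. The Koszul complex of $U$ shows that the cohomology sheaves of $\sC_U$ are $M^{-1}$ and $M|_B$. We obtain a triangle
\[
M^{-1}\longrightarrow\sC_U\longrightarrow M|_B[-1].
\]
Applying $\Psi$ gives both triangles in the statement, with $\sN=\Psi(\sC_U)$ and $\sF=\Psi(M^{-1})$.

It remains to determine $\sF$. By flat base change, $\mu_2^*\sF[-g]$ is the direct image under $p_1$ of $(2p_1+p_2)^*M^{-1}\otimes p_2^*M^{-1}$. The automorphism $(x,y)\mapsto(x,y-x)$ commutes with $p_1$ and turns this bundle into
\[
(p_2+p_1)^*M^{-1}\otimes(p_2-p_1)^*M^{-1}\simeq M^{-2}\boxtimes M^{-2},
\]
where we use the symmetry of $M$. Hence $\mu_2^*\sF\simeq H^g(X,M^{-2})\otimes M^{-2}$. Since $\mu_2$ is faithfully flat, $\sF$ is a vector bundle, and it has pure slope $-\frac12M$.
\end{proof}

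\subsection{The cohomology vanishing}
Each factor $\sQ$ lowers the cohomological degree by one, in the following sense.

\begin{lemma}\label{lem:gain}
Let $f_1,\dots,f_k\colon Y\to X$ be homomorphisms of abelian varieties, with $k\geq0$. Let $\sV$ be a bundle of pure slope $\xi$ on $Y$, and suppose that $\xi-\sum_if_i^*M$ is ample. Then
\[
H^j\big(Y,\sV\otimes f_1^*\sQ\otimes\cdots\otimes f_k^*\sQ\big)=0\qquad\text{for }j>-k.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:index}. Let $k>0$. We may assume that $B\neq\emptyset$, since otherwise $\sQ=0$. Put $\sV'=\sV\otimes\bigotimes_if_i^*M^{-1}$, and consider the line bundle
\[
\Lambda'=\bigotimes_{i=1}^k(f_i\times\mathrm{pr}_i)^*\Lambda^{-1}
\]
on $Y\times B^k$. The projection $X\times B\to X$ is flat and proper, so its derived direct image commutes with arbitrary base change. By \eqref{eq:Q}, the K\"unneth formula and the projection formula, the group in question is
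\[
H^{j+k(g-1)}\big(Y\times B^k,\;p_Y^*\sV'\otimes\Lambda'\big).
\]

The restriction of $\Lambda'$ to each fiber of $Y\times B^k\to B^k$ lies in $\Pic^0(Y)$, and $\sV'$ has ample pure slope. By Lemma~\ref{lem:index}, there is no higher cohomology on the fibers. The derived direct image on $B^k$ is therefore a sheaf in degree zero. Since $\dim B^k=k(g-2)$, the group vanishes when $j+k(g-1)>k(g-2)$, that is, when $j>-k$.
\end{proof}

\section{Third powers}\label{sec:cube}

\subsection{The Koszul property}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Some translate of $M$ is symmetric, and translating $M$ does not affect the hypotheses. We may thus take $\sF$ and $\sQ$ as in Proposition~\ref{prop:presentation}. By Lemma~\ref{lem:reduction}, it suffices to prove that $w(\pi)$ is acyclic for an admissible pattern $\pi$ of length $n-1$.

Put $\lambda=1+\sqrt2$. We claim that the class
\[
\eta=L^{\boxtimes n}-\frac12\sum_{\pi_i=\lF}\delta_i^*M-\sum_{\pi_i=\lQ}\delta_i^*M
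\]
is ample on $\Delta_\pi$. Since $L-\lambda M$ is nef, it is enough to check this with $\lambda M$ in place of $L$. Choose a basis of $T_0X$ that is orthonormal for the form of $M$. The Hermitian form of the resulting class is the orthogonal sum of $g$ copies of $\lambda\,q_\pi^{u,v}$, where
\[
u=\frac1{2\lambda}=\frac{\sqrt2-1}2,\qquad v=\frac1\lambda .
\]
For $\sigma=1/\sqrt2$ we have $u=\sigma(1-\sigma)$ and $v=\sigma/(1+\sigma)$. The claim now follows from Proposition~\ref{prop:numerical}(i).

Apply Lemma~\ref{lem:gain} on $Y=\Delta_\pi$, to the maps $\delta_i$ with $\pi_i=\lQ$ and the bundle
\[
\sV=L^{\boxtimes n}\otimes\bigotimes_{\pi_i=\lF}\delta_i^*\sF .
\]
Together with \eqref{eq:pattern}, it gives $H^j(w(\pi))=0$ for $j>\#\lP-\#\lQ$. Since $\#\lP\leq\#\lQ$, the word is acyclic.
\end{proof}

\subsection{Base divisors}

\begin{proposition}\label{prop:converse}
If $|M|$ has a base divisor, then $L=M^{\otimes3}$ does not satisfy Property $N_1$.
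\end{proposition}

\begin{proof}
By the Decomposition Theorem \cite[Theorem~4.3.1]{BL04}, we can write $X=X'\times Y$ and $M=M'\boxtimes\Theta$. Here $\dim Y>0$, the bundle $\Theta$ is a principal polarization, and $X'$ may be a point. After a translation, $M'$ and $\Theta$ are symmetric. We identify $Y$ with $0\times Y\subseteq X$. By Proposition~\ref{prop:criterion}, it suffices to show that $H^1(\sI,\sI)\neq0$.

Put $N=(M\boxtimes M)\otimes m^*M$, and let $\psi$ be the isogeny of $X^3$ given by
\[
\psi(x_1,x_2,x_3)=(x_1+x_2+x_3,\;x_1-x_2,\;x_2-x_3).
\]
The theorem of the cube gives $\psi^*(M\boxtimes N)\simeq L^{\boxtimes3}$. Consequently,
\[
K(\sI,\sI)\simeq\psi^*\Big(M\boxtimes\big(N\otimes(\sI\boxtimes\sI)\big)\Big),
\]
and it is enough to prove that $H^1(X\times X,N\otimes(\sI\boxtimes\sI))\neq0$. As $N$ is ample, this group is the middle cohomology of
\begin{equation}\label{eq:axes}
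H^0(N)\longrightarrow H^0(N|_{X\times0})\oplus H^0(N|_{0\times X})\longrightarrow N|_{(0,0)}.
\end{equation}

The exchange of factors lifts to $N|_{Y\times Y}\simeq(\Theta\boxtimes\Theta)\otimes m^*\Theta$ and acts trivially on the fibers over the diagonal. We claim that every section of this bundle is invariant. The images of the maps $t\mapsto(y+t,y-t)$, for $y\in Y$, cover $Y\times Y$. Under each of them, the exchange becomes $t\mapsto-t$. By the theorem of the square, the bundle pulls back to $\Theta^{\otimes2}$, and the action on the fiber over $t=0$ is trivial. All second order theta functions are even \cite[\S4.6]{BL04}, which proves the claim.

It follows that a section of $N$ that vanishes on $0\times X$ also vanishes on $Y\times0$. On the other hand, $N|_{X\times0}\simeq M'^{\otimes2}\boxtimes\Theta^{\otimes2}$. The first factor is basepoint-free and $h^0(\Theta^{\otimes2})\geq2$. So this bundle has a section $s$ that vanishes at the origin but not identically on $Y$. The pair $(s,0)$ is a cocycle in \eqref{eq:axes} and is not a coboundary.
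\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Koszul algebras are quadratic, so (i) implies (ii). Proposition~\ref{prop:converse} shows that (ii) implies (iii). Since $3>1+\sqrt2$, Theorem~\ref{thm:nef} shows that (iii) implies (i).
\end{proof}

\section{Abelian surfaces}\label{sec:surfaces}

From now on, $g=2$ and $L^2=2d$.

\subsection{The semihomogeneous presentation}
We need the following result of Li--Song--Wang \cite[Propositions~4.3 and~4.4]{LSW26}. It extends work of Lahoz--Rojas \cite{LR23} and Rojas \cite{Roj22} to arbitrary Picard number. See also \cite{YY13,Ito26} for presentations of this kind.

\begin{theorem}[Li--Song--Wang]\label{thm:LSW}
One of the following holds.
\begin{enumerate}
\item[(a)] $\beta(L)=1/\sqrt d$.
\item[(b)] $\beta(L)=1/(L\cdot C)$ for a nonzero effective divisor $C$ with $C^2=0$.
\item[(c)] There is an exact sequence $0\to\sG\to\sF\to\sI\to0$, where $\sG$ and $\sF$ are simple semihomogeneous bundles of ranks $r-1\geq1$ and $r$. Both have first Chern class $-C$, where $C$ is ample and $C^2=2r(r-1)$. The roots $\gamma_-\leq\gamma_+$ of $dx^2-(L\cdot C)x+r(r-1)$ satisfy
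\[
\frac{\gamma_+}r<\frac1{\sqrt d}<\frac{\gamma_-}{r-1}.
\]
\end{enumerate}
\end{theorem}

In case (c), the quadratic polynomial equals $\frac12(xL-C)^2$. So $\gamma_\pm$ are the eigenvalues of the Hermitian form of $C$ relative to that of $L$. Fix a basis of $T_0X$ that is orthonormal for $L$ and diagonalizes $C$, and put
\[
u_\pm=\frac{\gamma_\pm}r,\qquad v_\pm=\frac{\gamma_\pm}{r-1}.
\]
The slopes of $\sF$ and $\sG$ then have matrices $-\operatorname{diag}(u_+,u_-)$ and $-\operatorname{diag}(v_+,v_-)$.

\subsection{Bounds for the slopes}

\begin{lemma}\label{lem:W}
If $d\in\{12,14,15\}$, there is a vector bundle $\sW$ of pure slope $\frac14L$ such that $H^0(X,\sW\otimes\sI)\neq0$.
\end{lemma}

\begin{proof}
By \cite[Theorem~7.11]{Muk78}, there is a simple semihomogeneous bundle $\sW$ of slope $\frac14L$, and its rank is
\[
\rho=\frac{16}{\sqrt{|X[4]\cap K(L)|}} .
\]
The possible types of $L$ are $(1,12)$, $(2,6)$, $(1,14)$ and $(1,15)$. They give $\rho=4,4,8,16$, respectively. In each case $h^0(\sW)=\chi(\sW)=\rho d/16=\rho-1$, and so
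\[
c_2(\sW)=\tfrac12c_1(\sW)^2-\chi(\sW)=(\rho-1)^2\neq0 .
\]
If every nonzero section of $\sW$ were nowhere vanishing, then $\sW$ would have a trivial subbundle of rank $\rho-1$. This would force $c_2(\sW)=0$. Hence some nonzero section has a zero, which we move to the origin by translating $\sW$.
\end{proof}

\begin{lemma}\label{lem:slopes}
Suppose that $d=12$ or $d\geq14$. In case \textup{(a)} of Theorem~\ref{thm:LSW}, one has $d\geq16$. In case \textup{(c)}, one has $u_+\leq\frac14$ and $v_-\leq\frac13$.
\end{lemma}

\begin{proof}
Step 1: case (a). Suppose that $d\leq15$, so that $\beta(L)=1/\sqrt d>\frac14$. Let $\sW$ be as in Lemma~\ref{lem:W}. Write a rational number $x>\beta(L)$ as $a/b$, with $b$ so divisible that $\mu_b^*\sW$ is a sum of line bundles of class $\frac14b^2L$. One of these line bundles, say $A$, satisfies $H^0(\mu_b^*\sI\otimes A)\neq0$. Multiplication by a nonzero section gives an injection
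\[
H^0(L^{\otimes ab}\otimes A^{-1}\otimes\alpha)\hookrightarrow H^0(\mu_b^*\sI\otimes L^{\otimes ab}\otimes\alpha)
\]
for every $\alpha\in\Pic^0(X)$. The sheaves on both sides are $\IT(0)$, so Riemann--Roch gives $d(x-\frac14)^2\leq dx^2-1$. Letting $x$ tend to $1/\sqrt d$ yields a contradiction.

Step 2: the bound for $u_+$. If $d\geq16$, then $u_+<1/\sqrt d\leq\frac14$. If $d\leq15$, then $v_+\geq v_->\frac14$. The slope of $\sG\otimes\sW$ is then negative definite, so $H^1(\sG\otimes\sW)=0$ by Lemma~\ref{lem:index}. A nonzero section of $\sI\otimes\sW$ therefore lifts to $\sF\otimes\sW$. By the same lemma, the slope of $\sF\otimes\sW$ has no negative eigenvalue. This means that $u_+\leq\frac14$.

Step 3: the bound for $v_-$. Put $\ell=L\cdot C$ and $D=\ell^2-4dr(r-1)$. The Hodge index theorem gives $D\geq0$, and
\[
v_-=\frac{2r}{\ell+\sqrt D}.
\]
We must show that $\ell+\sqrt D\geq6r$. If $r\geq4$, then $\ell^2\geq48r(r-1)\geq36r^2$. If $r=3$ and $d\geq14$, then $\ell^2\geq336>18^2$. If $r=2$ and $d\geq16$, then $\ell^2\geq128$, so the integer $\ell$ is at least $12$. In the four remaining cases, $D\geq0$ and the integrality of $\ell$ give the following lower bounds:
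\[
\begin{array}{c|cccc}
(r,d)&(3,12)&(2,12)&(2,14)&(2,15)\\\hline
\ell&17&10&11&11\\
\ell+\sqrt D&18&12&14&12
\end{array}
\]
Each entry of the last row is at least $6r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}

\begin{proof}[Proof of part \textup{(1)}]
The Hilbert series of $R(X,L)$ is $H(t)=1+dt(1+t)/(1-t)^3$. If the ring is Koszul, its Poincar\'e series equals
\[
\frac1{H(-t)}=\frac{(1+t)^3}{f(t)},\qquad f(t)=(1+t)^3-dt(1-t);
\]
see \cite[Chapter~2]{PoP05}. This rational function has poles, since $f(-1)\neq0$. Its Taylor coefficients are nonnegative, so by Pringsheim's theorem it has a positive real pole. But $f(t)>0$ for $t\geq1$. For $0<t<1$ and $d\leq10$ we have
\[
f(t)\geq t^3+13t^2-7t+1>0,
\]
because $7^2<4\cdot13$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
The implication (i)$\Rightarrow$(ii) is formal, and (ii)$\Rightarrow$(iii) is \cite[Theorem~4.1]{KL19}; see also \cite[Theorem~1.2]{LSW26}. Assume (iii), and apply Theorem~\ref{thm:LSW}.

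In case (a), Lemma~\ref{lem:slopes} gives $\beta(L)\leq\frac14$. In case (b), every component of $C$ has square zero and is therefore an elliptic curve. So $L\cdot C\geq4$, and again $\beta(L)\leq\frac14$. Both cases are covered by Proposition~\ref{prop:quarter}.

In case (c), put $\sQ=\sG[1]$, so that there is a triangle $\sF\to\sI\to\sQ$. For any pattern $\pi$, formula \eqref{eq:pattern} reads
\[
H^j(w(\pi))\simeq H^{j+\#\lQ-\#\lP}(\Delta_\pi,\sV_\pi).
\]
Here $\sV_\pi$ is a vector bundle of pure slope. In the basis fixed above, the Hermitian form of its slope is $q_\pi^{u_+,v_+}\oplus q_\pi^{u_-,v_-}$. By Lemma~\ref{lem:index}, the word $w(\pi)$ is acyclic provided that
\begin{equation}\label{eq:count}
\nu_\pi(u_+,v_+)+\nu_\pi(u_-,v_-)\leq\#\lQ-\#\lP .
\end{equation}

\emph{Case I: $r\geq3$.} Lemma~\ref{lem:slopes} gives
\[
u_-\leq u_+\leq\tfrac14,\qquad v_-\leq\tfrac13,\qquad v_+=\tfrac r{r-1}u_+\leq\tfrac38 .
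\]
Let $\pi$ be admissible. Proposition~\ref{prop:numerical}(i) with $\sigma=\frac12$ gives $\nu_\pi(u_-,v_-)=0$. Part (ii) of that proposition gives $\nu_\pi(u_+,v_+)\leq\#\lQ-\#\lP$. Thus \eqref{eq:count} holds, and Lemma~\ref{lem:reduction} shows that $R(X,L)$ is Koszul.

\emph{Case II: $r=2$.} Now $v_\pm=2u_\pm$, so Lemma~\ref{lem:slopes} gives
\[
u_+\leq\tfrac14,\qquad v_+\leq\tfrac12,\qquad u_-\leq\tfrac16,\qquad v_-\leq\tfrac13 .
\]
By Proposition~\ref{prop:numerical}(iii), inequality \eqref{eq:count} holds for every pattern in $\lF$ and $\lQ$. Apply Lemma~\ref{lem:substitution} to the triangle $\sF\to\sI\to\sQ$ in each place in turn. It shows that $(\sI,\dots,\sI)$ is acyclic, and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{Examples and complements}\label{sec:examples}

For abelian varieties in general, the Koszul property is strictly stronger than Property $N_1$.

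\begin{example}[Quadratic but not Koszul]
Let $(X,L)$ be a surface of type $(1,10)$ with no elliptic curve of degree at most three. Then $L$ satisfies Property $N_1$ by \cite[Theorem~1.2]{LSW26}; for a general such surface this goes back to Gross--Popescu \cite{GrP98}. By Theorem~\ref{thm:surface}(1), the ring $R(X,L)$ is not Koszul. So the equivalence in Theorem~\ref{thm:surface}(2) fails for $d=10$.
\end{example}

\begin{example}
The constant $1+\sqrt2$ in Theorem~\ref{thm:nef} cannot be replaced by $2$. Indeed, let $M$ be a general polarization of type $(1,2)$. It has no base divisor, whereas $L=M^{\otimes2}$ has $d=8$, so $R(X,L)$ is not Koszul. We do not know the optimal constant.
\end{example}

\begin{remark}\label{rem:open}
Suppose that $X$ is a surface of Picard number one and that $L$ has type $(1,11)$ or $(1,13)$. By \cite[Section~4]{Ito26}, the bundle $\sF$ has slope $-\frac3{10}L$ or $-\frac{18}{65}L$, respectively. Both fractions exceed $\frac14$, so the form attached to the pattern $\lF\lF\cdots\lF$ is indefinite for large $n$. Our argument therefore does not apply, and these two degrees remain undecided.
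\end{remark}

\begin{remark}\label{rem:LPP}
Return to arbitrary dimension $g$. It is stated in \cite[Proposition~3.1]{LPP11} that $R(X,L)$ is Koszul if the Seshadri constant satisfies $\varepsilon(L)>3g$. The proof uses \cite[Corollary~2.5]{LPP11}, according to which $3L^{\boxtimes n}-\sum_i\delta_i^*L$ is nef. (We follow the numbering of the arXiv version.) This fails already for $n=4$: at $z=(1,-2,2,-1)$ one has
\[
3\sum|z_i|^2-\sum|z_i-z_{i+1}|^2=30-34<0 .
\]
With $4$ in place of $3$ the class is ample by Lemma~\ref{lem:chain}, so the argument of \cite{LPP11} proves the statement for $\varepsilon(L)>4g$.

For surfaces, Theorem~\ref{thm:surface} confirms the statement in its original form. Indeed, $\varepsilon(L)>6$ implies that $L^2>36$ and that every elliptic curve has degree greater than six.
\end{remark}

\end{document}
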